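\documentclass[12pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def \N {\mathbb N}
\def \Z {\mathbb Z}

\begin{document}

\title[Polynomial orbits via coinduction]{Polynomial orbits of weakly mixing nilpotent group actions via coinduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a nilpotent group $\Gamma$ act on a compact metric space $X$ so that every element other than the identity is minimal and weakly mixing. Huang, Shao and Ye proved that if $g_1,\ldots,g_k$ are polynomial sequences in $\Gamma$, with no $g_i$ and no $g_ig_j^{-1}$ ($i\ne j$) constant, then $\{(g_1(n)x,\ldots,g_k(n)x):n\in\Z\}$ is dense in $X^k$ for a residual set of $x\in X$. We give a short, self-contained proof. The theorem follows from the minimality of a single coinduced system, and this minimality is checked by an induction along a subnormal series. The proof also shows that the associated multiple hitting time sets are thickly syndetic, as asked by Cao and Shao.
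\end{abstract}

\maketitle

\section{Introduction}

In ergodic theory, weak mixing forces the iterates of a transformation along distinct polynomials to be independent on average. In topological dynamics, the corresponding statement is that a typical point, moved along these polynomials, has a dense orbit in the product space. The purpose of this paper is to give a simple proof of the topological statement for actions of nilpotent groups.

\subsection{Main results}\
\medskip

Glasner \cite{G94} showed that in a weakly mixing minimal system $(X,T)$ the set $\{(T^nx,\ldots,T^{kn}x):n\in\Z\}$ is dense in $X^k$ for a residual set of $x$. Huang, Shao and Ye extended this to polynomials and to nilpotent groups. Below, an \emph{integral polynomial} is a polynomial with rational coefficients that maps $\Z$ into $\Z$.

\begin{thm}[{\cite[Theorem 1.1]{HSY}}]\label{main}
Let a nilpotent group $\Gamma$ act by homeomorphisms on a compact metric space $X$, and suppose that $(X,T)$ is minimal and weakly mixing whenever $T\in\Gamma\setminus\{e\}$. Let
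\[
g_i(n)=T_1^{p_{i,1}(n)}\cdots T_d^{p_{i,d}(n)},\qquad 1\le i\le k,
\]
where $T_1,\ldots,T_d\in\Gamma$ and the $p_{i,j}$ are integral polynomials. Suppose that none of the sequences $g_i(n)$ and $g_i(n)g_j(n)^{-1}$, $i\neq j$, is constant. Then for every $x$ in a dense $G_\delta$ subset of $X$, the set
\[
\{(g_1(n)x,\ldots,g_k(n)x):n\in\Z\}
\]
is dense in $X^k$.
\end{thm}

The normalization $p_{i,j}(0)=0$, which is made in \cite{HSY}, will not be needed.

\subsection{Earlier work}\
\medskip

The ergodic counterparts of Theorem \ref{main} are due to Bergelson \cite{B87} for one transformation, to Bergelson and Leibman \cite{BL96} for abelian groups, and to Leibman \cite{L98} for nilpotent groups. They rest on Bergelson's PET-induction.

On the topological side, other proofs of Glasner's theorem were found by Moothathu \cite{Moo} and by Kwietniak and Oprocha \cite{KO}. The proof in \cite{HSY} combines their method with Leibman's nilpotent PET-induction \cite{L94}. It attaches weight vectors to finite families of polynomials by means of a Malcev basis, and proves two transitivity properties by a joint induction. Each step needs a construction of nested open sets, as well as lemmas which keep the derived polynomials distinct. The later extensions known to us also use PET-induction; see \cite{ZZ} for generalized polynomials, \cite{CS} for mild mixing, and \cite{Qiu,Al} for saturation theorems.

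\subsection{Strategy of the proof and further results}\
\medskip

We treat all polynomial sequences of bounded degree at once. Together with the shift $\sigma$ they generate a nilpotent group $H$. The subgroup $K=\Gamma\times\langle\sigma\rangle$ acts on $X$, with $\sigma$ acting trivially, and we coinduce this action to $H$. The resulting space $Y$ is a product of copies of $X$, one for each coset of $K$. The polynomial orbits form an $H$-invariant subset of $Y$, so it is enough to show that $(Y,H)$ is minimal. This rests on three observations.
\begin{enumerate}
\item Away from the coordinate $K$, the map $\sigma$ is a product of full shifts and of non-trivial elements of $\Gamma$. Hence it is transitive there.
\item On the coordinate $K$, the map $\sigma$ is the identity and $\Gamma$ is minimal. So if a subsystem of $Y$ takes all possible values on a $K$-invariant set of coordinates, then the coordinate $K$ can be added to this set.
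\item Since $K$ is subnormal in $H$, translates of this one step exhaust all the coordinates.
\end{enumerate}
No Malcev bases, weight vectors, nested open sets or multiple recurrence theorems are used. The non-degeneracy assumption only says that $e,g_1,\ldots,g_k$ lie in different cosets of $K$, and it does not have to be tracked through the induction.

Several ingredients have precedents. The idea of letting a larger group act minimally on the orbit closure of the diagonal is Glasner's \cite{G94}; see also \cite{G26}. Systems of sequences $(T^{p(n)}x)_{n\in\Z}$ under the shift and the diagonal action were introduced in \cite{HSY23}. Realizing polynomial sequences through a unipotent automorphism goes back to Leibman \cite[Proposition 3.14]{L05}. Observation (2) is a version for closed sets of the inductive step in \cite{Moo,KO,HSY}. Observation (3) takes the place of PET-induction, from which it keeps the move of translating one member of a family to the identity. We have not found the resulting minimality criterion, Theorem \ref{criterion}, in the literature.

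The two refinements in \cite[Theorems 1.3 and 1.4]{HSY} follow as well, both in a stronger form.

\begin{thm}\label{stronger}
Under the assumptions of Theorem \ref{main}, for all non-empty open sets $U,U_1,\ldots,U_k,V_1,\ldots,V_k\subseteq X$, both
\begin{equation}\label{diag}
\{n\in\Z: U\cap g_1(n)^{-1}V_1\cap\cdots\cap g_k(n)^{-1}V_k\neq\emptyset\}
\end{equation}
and
\begin{equation}\label{prod}
\{n\in\Z: U_i\cap g_i(n)^{-1}V_i\ne\emptyset \text{ for } 1\le i\le k\}
\end{equation}
are thickly syndetic.
\end{thm}

In \cite{HSY} the set \eqref{diag} is shown to be syndetic. Cao and Shao \cite[Section 7]{CS} asked whether it is thickly syndetic.

\begin{thm}\label{ps}
Under the assumptions of Theorem \ref{main}, there is a dense $G_\delta$ set $X_0\subseteq X$ such that for all $x\in X_0$ and all non-empty open sets $V_1,\ldots,V_k\subseteq X$, the set
\[
\{n\in\Z: g_1(n)x\in V_1,\ \ldots,\ g_k(n)x\in V_k\}
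\]
is piecewise syndetic.
\end{thm}

The case $k=1$ is \cite[Theorem 1.4]{HSY}. For $\Gamma=\Z$, compare \cite[Theorem C]{HSY23}.

\subsection{Organization of the paper}\
\medskip

Section \ref{sec-pre} fixes the notation and recalls coinduction. Section \ref{sec-nil} contains two lemmas on the group $H$. The minimality criterion is proved in Section \ref{sec-crit}, and the three theorems are deduced from it in Section \ref{sec-proof}.

\section{Preliminary}\label{sec-pre}

\subsection{Systems and subsets of integers}\
\medskip

A \emph{system} $(X,\Gamma)$ is an action of a group by homeomorphisms of a compact metric space. It is \emph{minimal} if every orbit is dense. A point is \emph{minimal} if its orbit closure is a minimal system. For a homeomorphism $T$ of $X$ put
\[
N_T(U,V)=\{n\in\Z: U\cap T^{-n}V\neq\emptyset\}.
\]
We call $T$ \emph{transitive} if this set is non-empty for all non-empty open $U,V$. By Baire's theorem, $T$ then has a dense orbit. We call $T$ \emph{weakly mixing} if $T\times T$ is transitive.

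A set $S\subseteq\Z$ is \emph{syndetic} if $S+F=\Z$ for some finite $F$. It is \emph{thickly syndetic} if $\{n: n,n+1,\ldots,n+L\in S\}$ is syndetic for each $L\in\N$. It is \emph{piecewise syndetic} if $S+F$ contains arbitrarily long intervals for some finite $F$. Finite intersections of thickly syndetic sets are thickly syndetic. The visits of a $T$-minimal point to an open set form a syndetic set, provided there is at least one.

The next lemma is known \cite[Theorem 4.7]{HY}. We include its proof, which uses Furstenberg's intersection trick \cite{F67}.

\begin{lem}\label{wm}
If $(X,T)$ is minimal and weakly mixing, then $N_T(U,V)$ is thickly syndetic for all non-empty open $U,V$.
\end{lem}

\begin{proof}
Given non-empty open $U,V,U',V'$, weak mixing gives an $m$ for which $U''=U\cap T^{-m}U'$ and $V''=V\cap T^{-m}V'$ are non-empty. Then
\[
N_T(U'',V'')\subseteq N_T(U,V)\cap N_T(U',V').
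\]
By iteration, $\bigcap_{j=0}^L N_T(U,T^{-j}V)$ contains the hitting time set of a pair of non-empty open sets. Such a set is syndetic by minimality.
\end{proof}

\subsection{Coinduced systems}\label{coind}\
\medskip

We recall a standard construction; see for instance \cite{Leo}. Let $K$ be a subgroup of a countable group $H$, and let $(X,K)$ be a system. For a union $B\subseteq H$ of cosets $Kb$, let
\[
Y_B=\{y:B\to X\ :\ y(ab)=a\,y(b)\text{ for all }a\in K,\ b\in B\},
\]
with the topology of pointwise convergence. The values of $y$ at one representative of each coset can be chosen freely, and they determine $y$. So $Y_B$ is a product of countably many copies of $X$, and $Y_\emptyset$ is a point. The \emph{coinduced system} is $Y=Y_H$ with the action
\[
(hy)(b)=y(bh),\qquad h,b\in H.
\]

If $BK=B$, the same formula makes $K$ act on $Y_B$. If moreover $B\subseteq H\setminus K$, then $(Y_B,K)$ is a factor of $(Y_{H\setminus K},K)$ by restriction, and $y\mapsto (y(e),y|_B)$ is an isomorphism of $K$-systems
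\begin{equation}\label{split}
Y_{K\cup B}\cong X\times Y_B .
\end{equation}

\section{Nilpotent groups and polynomial sequences}\label{sec-nil}

In this section $\Gamma$ is a countable torsion-free nilpotent group and $D\ge1$ is an integer. Let $G$ be the subgroup of $\Gamma^\Z$ generated by the sequences $T^p: n\mapsto T^{p(n)}$, where $T\in\Gamma$ and $p$ is an integral polynomial of degree at most $D$. We identify $\Gamma$ with the group of constant sequences. The shift is an automorphism of $G$, so we can form the countable groups
\[
H=G\rtimes\langle\sigma\rangle,\qquad K=\Gamma\times\langle\sigma\rangle\le H,
\]
where $\sigma$ has infinite order and $(\sigma^{-1}g\sigma)(n)=g(n+1)$. For $f,g\in G$ we have $Kf=Kg$ if and only if $fg^{-1}$ is constant.

\begin{lem}\label{nil}
The group $H$ is nilpotent. Hence $K$ is subnormal in $H$, that is, there is a series $K=K_0\trianglelefteq K_1\trianglelefteq\cdots\trianglelefteq K_r=H$.
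\end{lem}

\begin{proof}
This is an instance of P.~Hall's nilpotency criterion \cite{Hall}, and we recall the argument. Being a subgroup of $\Gamma^\Z$, the group $G$ is nilpotent. Let $G=G_1\supseteq G_2\supseteq\cdots$ be its lower central series, and let $s$ be the automorphism of $G_i/G_{i+1}$ induced by the shift. On $G/G_2$ the map $s-1$ sends the class of $T^p$ to the class of $T^{p(\cdot+1)-p}$, so $(s-1)^{D+1}=0$.

The $i$-fold commutator gives a surjection $(G/G_2)^{\otimes i}\to G_i/G_{i+1}$ which carries $s\otimes\cdots\otimes s$ to $s$. As a product of commuting unipotent maps, $s\otimes\cdots\otimes s$ is unipotent. Thus $s$ is unipotent on every $G_i/G_{i+1}$. Inserting the preimages of the groups $(s-1)^j(G_i/G_{i+1})$ into the series $H\supseteq G_1\supseteq G_2\supseteq\cdots$ gives a finite central series of $H$.

For the last assertion take $K_j=KC_j$, where $\{e\}=C_0\subseteq\cdots\subseteq C_r=H$ is the upper central series of $H$.
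\end{proof}

\begin{lem}\label{orbits}
Let $a\in H\setminus K$. Either the cosets $Ka\sigma^n$, $n\in\Z$, are pairwise distinct, or $a\sigma^ma^{-1}=\gamma\sigma^m$ for some $m\ge1$ and some $\gamma\in\Gamma\setminus\{e\}$.
\end{lem}

\begin{proof}
Suppose that $Ka\sigma^m=Ka$ with $m\ge 1$. Then $a\sigma^ma^{-1}$ lies in $K$ and is congruent to $\sigma^m$ modulo $G$, so it equals $\gamma\sigma^m$ with $\gamma\in\Gamma$. Assume that $\gamma=e$, and write $a=\sigma^lg$ with $g\in G$. Then $g$ commutes with $\sigma^m$, which means that the sequence $g$ is periodic.

For $f\in G$ put $\partial f=f^{-1}\sigma^{-1}f\sigma$, so that $\partial f(n)=f(n)^{-1}f(n+1)$. If $f$ is periodic and $\partial f$ is a constant $T$, then $f(n)=f(0)T^n$. As $\Gamma$ is torsion-free, $T=e$ and $f$ is constant. Now all the $\partial^jg$ are periodic, and $\partial^jg=e$ for large $j$ by Lemma \ref{nil}. By downward induction on $j$, the sequence $g$ is constant. Hence $a\in K$, a contradiction.
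\end{proof}

\section{A criterion for minimality}\label{sec-crit}

\subsection{The criterion}\
\medskip

Here $H$ and $K$ are general groups, and the notation is that of Subsection \ref{coind}.

\begin{thm}\label{criterion}
Let $K$ be a subnormal subgroup of a countable group $H$, and let $(X,K)$ be a minimal system. Suppose that some $\sigma\in K$ acts as the identity on $X$ and is transitive on $Y_{H\setminus K}$. Then the coinduced system $(Y,H)$ is minimal.
\end{thm}

\begin{proof}
Let $W\subseteq Y$ be non-empty, closed and $H$-invariant. Call a union $B$ of cosets $Kb$ \emph{full} if the restriction map $W\to Y_B$ is onto. The empty set is full. Since $W$ is invariant, $Bh$ is full whenever $B$ is full and $h\in H$. Since $W$ is compact, the union of an increasing sequence of full sets is full.

Let $K=K_0\trianglelefteq\cdots\trianglelefteq K_r=H$. We prove by induction on $j$ that
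\begin{equation}\tag{$P_j$}
\text{if $B$ is full and $BK_j=B$, then $B\cup K_j$ is full.}
\end{equation}
For $j=r$ and $B=\emptyset$ this says that $W=Y$, which is the theorem.

\medskip
\noindent{\bf Step 1: $(P_0)$ holds.}
If $B$ meets $K$, then it contains $K$ and there is nothing to prove. Otherwise let $R$ be the image of $W$ in $Y_{K\cup B}\cong X\times Y_B$, see \eqref{split}. This set is closed and $K$-invariant, and it projects onto $Y_B$. Choose $y\in Y_B$ with a dense $\sigma$-orbit, and then $x\in X$ with $(x,y)\in R$. Since $\sigma x=x$, we get $\{x\}\times Y_B\subseteq R$. Applying $K$, we get $Kx\times Y_B\subseteq R$. As $Kx$ is dense, $R=X\times Y_B$.

\medskip
\noindent{\bf Step 2: $(P_j)$ implies $(P_{j+1})$.}
Let $B$ be full with $BK_{j+1}=B$. List the elements of $K_{j+1}$ as $h_1,h_2,\ldots$, and put
\[
B_0=B,\qquad B_i=B_{i-1}\cup K_jh_i.
\]
Each $h_i$ normalizes $K_j$, so $B_iK_j=B_i$ for all $i$. Suppose that $B_{i-1}$ is full. Then $C=B_{i-1}h_i^{-1}$ is full, and $CK_j=B_{i-1}K_jh_i^{-1}=C$. By $(P_j)$ the set $C\cup K_j$ is full, and hence so is $(C\cup K_j)h_i=B_i$. Thus all the $B_i$ are full, and so is their union $B\cup K_{j+1}$.
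\end{proof}

\subsection{Example: quadratic polynomials}\
\medskip

In Section \ref{sec-nil} take $\Gamma=\langle T\rangle\cong\Z$ and $D=2$. The cosets of $K$ correspond to the integral polynomials $p$ of degree at most $2$ with $p(0)=0$, and $\sigma$ permutes them by $p(n)\mapsto p(n+1)-p(1)$. It fixes the polynomial $cn$ and acts on that coordinate as $T^c$. The quadratic polynomials have infinite orbits, along which $\sigma$ acts as a full shift.

We may use the series $K\trianglelefteq K_1\trianglelefteq H$, where $K_1$ consists of the cosets of the linear polynomials. To prove $(P_1)$ we add the polynomials $cn$ to a full set one at a time. To prove $(P_2)$ we add the families $\{p(n)+cn:c\in\Z\}$ one at a time.

\section{Proof of Theorems \ref{main}, \ref{stronger} and \ref{ps}}\label{sec-proof}

\subsection{The coinduced system is minimal}\
\medskip

We work under the assumptions of Theorem \ref{main}. We may suppose that $X$ has more than one point, since otherwise the theorems are trivial. Replace $\Gamma$ by the subgroup generated by $T_1,\ldots,T_d$. This group is countable and non-trivial, so it acts minimally. It is also torsion-free. Indeed, if $T\ne e$ had finite order, then $N_T(U,V)$ would be periodic and thickly syndetic, and so would contain $0$ even for disjoint $U,V$.

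Choose $D\ge1$ bounding the degrees of the $p_{i,j}$, and let $G,H,K$ be as in Section \ref{sec-nil}. Thus $g_1,\ldots,g_k\in G$. Extend the action of $\Gamma$ on $X$ to $K$ by letting $\sigma$ act as the identity, and let $(Y,H)$ be the coinduced system.

\begin{prop}\label{minimal}
The system $(Y,H)$ is minimal.
\end{prop}

\begin{proof}
By Lemma \ref{nil} and Theorem \ref{criterion}, it suffices to show that $\sigma$ is transitive on $Y_{H\setminus K}$. So let $a_1,\ldots,a_q\in H\setminus K$ lie in distinct cosets, and let $U_i,V_i\subseteq X$ be non-empty and open. We need $n\in\Z$ and $y\in Y_{H\setminus K}$ with
\begin{equation}\label{goal}
y(a_i)\in U_i\quad\text{and}\quad y(a_i\sigma^n)\in V_i\qquad(1\le i\le q).
\end{equation}

Let $I$ be the set of those $i$ for which $a_i$ satisfies the second alternative of Lemma \ref{orbits}. By taking powers we find one $m\ge1$ and elements $\gamma_i\in\Gamma\setminus\{e\}$ with $a_i\sigma^ma_i^{-1}=\gamma_i\sigma^m$ for all $i\in I$. Then for every $y$ and every $t\in\Z$,
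\[
y(a_i\sigma^{mt})=y(\gamma_i^t\sigma^{mt}a_i)=\gamma_i^t\,y(a_i)\qquad(i\in I).
\]

By Lemma \ref{wm}, there are infinitely many $t$ such that $U_i\cap\gamma_i^{-t}V_i\neq\emptyset$ for all $i\in I$. For all but finitely many $t$, the cosets $Ka_i$ ($1\le i\le q$) and $Ka_i\sigma^{mt}$ ($i\notin I$) are pairwise distinct. Fix a $t$ with both properties and put $n=mt$. We are then free to prescribe $y(a_i)\in U_i\cap\gamma_i^{-t}V_i$ for $i\in I$, and $y(a_i)\in U_i$, $y(a_i\sigma^n)\in V_i$ for $i\notin I$. This gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\
\medskip

The group $H$ acts on $\Z\times X$ by
\[
g(n,x)=(n,g(n)x)\quad(g\in G),\qquad \sigma(n,x)=(n+1,x).
\]
The projection $\pi:\Z\times X\to X$ commutes with $K$. Hence the formula $\Phi(w)(h)=\pi(hw)$ defines a continuous map $\Phi:\Z\times X\to Y$, which satisfies
\[
\Phi(hw)=h\,\Phi(w)\quad(h\in H),\qquad \Phi(n,x)(g)=g(n)x\quad(g\in G).
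\]

\begin{prop}\label{synd}
Let $f_0,\ldots,f_q\in G$ be such that $f_if_j^{-1}$ is non-constant for $i\ne j$. Then for all non-empty open sets $V_0,\ldots,V_q\subseteq X$, the set
\[
N=\{n\in\Z: f_0(n)^{-1}V_0\cap\cdots\cap f_q(n)^{-1}V_q\neq\emptyset\}
\]
is syndetic.
\end{prop}

\begin{proof}
The cosets $Kf_i$ are distinct, so the open set $O=\{y\in Y: y(f_i)\in V_i \text{ for all } i\}$ is non-empty. By Proposition \ref{minimal}, $Y=\bigcup_{h\in F}h^{-1}O$ for some finite $F\subseteq H$. Each $h$ translates the first coordinate of $\Z\times X$ by a fixed integer $m_h$.

Fix $x\in X$. For every $n\in\Z$ there is an $h\in F$ with $\Phi(h(n,x))\in O$. Writing $h(n,x)=(n+m_h,x')$, we get $f_i(n+m_h)x'\in V_i$ for all $i$. So $n+m_h\in N$, and $N$ is syndetic.
\end{proof}

Apply the proposition to $e,g_1,\ldots,g_k$. It shows that for non-empty open $V_1,\ldots,V_k$, the open set
\[
\bigcup_{n\in\Z}\big(g_1(n)^{-1}V_1\cap\cdots\cap g_k(n)^{-1}V_k\big)
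\]
meets every non-empty open $V_0$. Let $V_1,\ldots,V_k$ run through a countable base of $X$. The intersection of the resulting open dense sets is the required dense $G_\delta$ set. \qed

\subsection{Proof of Theorem \ref{stronger}}\
\medskip

Put $g_0=e$ and $V_0=U$. Fix $L\in\N$ and $T\in\Gamma\setminus\{e\}$. For $M\in\N$ consider the elements of $G$ given by
\[
f_{i,j}(n)=g_i(n+j)\,T^{jMn},\qquad 0\le i\le k,\quad 0\le j\le L.
\]
For $(i,j)\neq(i',j')$ we have
\[
f_{i,j}(n)f_{i',j'}(n)^{-1}=g_i(n+j)\,T^{(j-j')Mn}\,g_{i'}(n+j')^{-1}.
\]
If $j=j'$, this sequence is non-constant by assumption. If $j\ne j'$, its values at $n=0$ and $n=1$ agree for at most one $M$, because $T$ has infinite order. So we can choose $M$ such that Proposition \ref{synd} applies to the $f_{i,j}$.

Therefore, for a syndetic set of $n$ there is an $x$ with $f_{i,j}(n)x\in V_i$ for all $i,j$. For such $n$ and $0\le j\le L$, the point $T^{jMn}x$ shows that $n+j$ belongs to the set \eqref{diag}. Hence this set is thickly syndetic. The set \eqref{prod} is the intersection of $k$ sets of the form \eqref{diag}, so it is thickly syndetic too. \qed

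\subsection{Proof of Theorem \ref{ps}}\
\medskip

If $A\trianglelefteq A'$ and $A'$ acts minimally on a compact space, then the $A$-minimal points form a non-empty $A'$-invariant set, and so they are dense. Apply this repeatedly, going down the series $\langle\sigma\rangle\trianglelefteq K_0\trianglelefteq\cdots\trianglelefteq K_r=H$. By Proposition \ref{minimal}, the $\sigma$-minimal points are dense in $Y$.

Fix non-empty open sets $V_1,\ldots,V_k$ and let $O=\{y\in Y:y(g_i)\in V_i\text{ for all }i\}$. Choose a $\sigma$-minimal point $y_0\in O$. The set $S=\{m\in\Z:\sigma^my_0\in O\}$ is syndetic, and for $L\in\N$ the open set
\[
O_L=\bigcap_{m\in S\cap[-L,L]}\sigma^{-m}O
\]
contains $y_0$. Membership in $O_L$ depends only on the restriction to $H\setminus K$. So for each non-empty open $U\subseteq X$, the open set $\{y\in O_L:y(e)\in U\}$ is non-empty. It meets the image of $\Phi$, which is invariant and hence dense. Since $\Phi(n,x)(e)=x$, the open set
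\[
X_L=\{x\in X:\Phi(n,x)\in O_L\text{ for some }n\in\Z\}
\]
is dense in $X$.

If $x\in\bigcap_LX_L$, then the set $\{n:\Phi(n,x)\in O\}=\{n: g_i(n)x\in V_i\text{ for all }i\}$ contains a translate of $S\cap[-L,L]$ for every $L$. It is therefore piecewise syndetic. To finish, let $V_1,\ldots,V_k$ run through a countable base and intersect the corresponding dense $G_\delta$ sets. \qed

\begin{rem}
For countable $\Gamma$, the three theorems remain true if we assume only that $(X,\Gamma)$ is minimal and that every $T\ne e$ is weakly mixing. In this case one keeps $\Gamma$ instead of passing to a subgroup. The minimality of an individual $T$ is then used only in Lemma \ref{wm}, to see that $N_T(U,V)$ is syndetic. But $\langle T\rangle$ is subnormal in $\Gamma$, so the $T$-minimal points are dense, as above. A minimal point in a non-empty set $U\cap T^{-m}V$ visits $V$ at a syndetic set of times, and these times belong to $N_T(U,V)$.
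\end{rem}

\end{document}
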